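\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{A short proof of the Erd\H os--Hajnal property for buildable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a graph \emph{buildable} if each of its prime induced subgraphs on three
or more vertices has a vertex of degree one. Nguyen, Scott and Seymour proved
that if $H$ and $J$ are buildable, then graphs with no induced copy of $H$ or
$\overline J$ have cliques or stable sets of polynomial size. This gave the
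first infinite family of prime graphs satisfying the Erd\H os--Hajnal conjecture.

We give a short, self-contained proof of the strongest form of their theorem,
which is for ordered graphs and tolerates a few copies of $H$ and $\overline J$.
Iterative sparsification, blockades, and the theorems of R\"odl and Nikiforov
are all replaced by the choice of one vertex set maximizing a potential. The
proof also gives an Erd\H os--Hajnal exponent of $h^{-O(h)}$ when $H$ and $J$
have at most $h$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Graphs here are finite and have no loops or parallel edges. We write $|G|$ for
the number of vertices of $G$, and $\overline G$ for its complement. A
\emph{copy} of $H$ in $G$ is an injection $V(H)\to V(G)$ preserving adjacency
and nonadjacency. The number of copies is $\ind_H(G)$, and $G$ is
\emph{$H$-free} when this number is zero. The following problem of Erd\H os and
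Hajnal~\cite{eh77,eh89} is still open.

\begin{conjecture}\label{conj:eh}
For each graph $H$ there is $c>0$ such that all $H$-free graphs $G$ have a
clique or stable set with at least $|G|^c$ vertices.
\end{conjecture}

To \emph{substitute} $H_2$ for a vertex $v$ of $H_1$ is to replace $v$ by $H_2$,
joining every vertex of $H_2$ to the former neighbours of $v$. We always assume
that $|H_1|,|H_2|\ge2$, and a graph that does not arise in this way is
\emph{prime}. Alon, Pach and Solymosi~\cite{aps} showed that the graphs
satisfying Conjecture~\ref{conj:eh} are closed under substitution, so only prime
graphs matter. No prime example with more than five vertices was known until
Nguyen, Scott and Seymour~\cite{nss4} proved the next theorem, and constructed
infinitely many prime graphs to which it applies. A graph is \emph{buildable} if
each of its prime induced subgraphs on three or more vertices has a vertex of
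degree one.

\begin{theorem}\label{thm:single}
If $H$ and $\overline H$ are both buildable, then $H$ satisfies
Conjecture~\ref{conj:eh}.
\end{theorem}

They proved considerably more. A set $S\subseteq V(G)$ is
\emph{$\eps$-restricted} if $G[S]$ or $\overline G[S]$ has maximum degree at most
$\eps|S|$. Let $\F$ be a finite set of nonnull graphs. A number $d>0$ is a
\emph{viral exponent} for $\F$ if, for all $\eps\in(0,\frac12)$, every graph $G$ with
\[
 \ind_F(G)\le(\eps^d|G|)^{|F|}\qquad\text{for all }F\in\F
\]
has an $\eps$-restricted set of size at least $\eps^d|G|$. If such a $d$ exists,
$\F$ is \emph{viral}. This is a polynomial form of the theorems of
R\"odl~\cite{rodl} and Nikiforov~\cite{niki}. The next two results are also
from~\cite{nss4}.

\begin{theorem}\label{thm:pair}
If $H$ and $J$ are buildable, then $\{H,\overline J\}$ is viral. Consequently,
for some $c>0$, every graph $G$ that is $H$-free and $\overline J$-free has a
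clique or stable set of size at least $|G|^c$.
\end{theorem}

A tournament is \emph{buildable} if it can be made from one-vertex tournaments
by substitutions and by adding vertices of in-degree or out-degree at most one.

\begin{theorem}\label{thm:tour}
For each buildable tournament $Q$ there is $c>0$ such that every tournament $T$
not containing $Q$ has a transitive subtournament with at least $|T|^c$ vertices.
\end{theorem}

All three follow from the main theorem of~\cite{nss4}, which concerns ordered
graphs and is stated below as Theorem~\ref{thm:main}. Our purpose is to give a
simpler proof of it.

The proof in~\cite{nss4} starts from an ordered version of Nikiforov's theorem,
obtained from a theorem of R\"odl and Winkler~\cite{rw}. It uses a leaf of $H$ to
find a sparse pair of sets, and repeats this to grow a long sequence of sets (a
``blockade''). That step is placed inside a second iteration, which passes to more
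and more restricted subsets (``iterative sparsification''). A third iteration
assembles blockades into a restricted set. Buci\'c, Fox and Pham~\cite{bfp} later
showed that being viral is equivalent to the Erd\H os--Hajnal property, which
allows the third iteration to be replaced by an induction on cographs. The other
steps remain in the later accounts that we know of. See~\cite[Section~2]{paths}
for a recent presentation of them; the version in~\cite[Chapter~3]{thesis} is
described in~\cite{nss4} as a slight numerical simplification. The same framework
underlies the results on $P_5$~\cite{nss7}, on further six-vertex
graphs~\cite{hjz}, and on all paths~\cite{hzz,paths}.

The proof below uses none of the three iterations, and quotes no theorem. It
rests on three changes.
\begin{itemize}
\item We choose one set $S$ maximizing a potential, which rewards size and
sparsity and penalizes large cliques and stable sets. A single sparse pair inside
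$S$ then gives a contradiction.
\item We use a version of the stability number in which edges are allowed, at a
price. This lets us prove virality directly, without~\cite{bfp}.
\item We apply the inductive hypothesis to $H$ with its pendant \emph{edge}
deleted. The argument then works whether or not $S$ is very sparse or dense, so
no theorem of R\"odl type is needed to start it.
\end{itemize}

Several ingredients are borrowed. The induction on pairs, and the way a leaf and
an initial segment produce a sparse pair, come from~\cite[Section~5]{nss4}.
Lemma~\ref{lem:sub} is the counting argument of~\cite{aps}, as adapted
in~\cite{fnss,nss4}. Passing to a subgraph that is critical for the product of the
clique and stability numbers is a device of Chudnovsky, Scott, Seymour and
Spirkl~\cite{c5}, with roots in~\cite{eh89}. An extremal choice of the sparsity
parameter alone appears in~\cite[Lemma~3.2]{nss6}. Our potential merges these last
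two choices into one.

\section{Ordered graphs, and the idea of the proof}

An \emph{ordered graph} is a graph with a linear order on its vertices. Its first
and last vertices are its \emph{end vertices}. Copies of ordered graphs must
preserve the order, and complements and induced subgraphs inherit it. When $H_2$
is substituted for $v$, its vertices form an interval in the position of $v$. With
these conventions, the definitions of Section~1 apply to ordered graphs.

Let $\K$ be the smallest class of ordered graphs that contains the one-vertex
graph, is closed under substitution, and is closed under adding a new end vertex
of degree at most one. It contains every nonnull ordered graph $H$ whose prime
induced subgraphs all have an end vertex of degree at most one, which is the
other description used in~\cite{nss4}. (Use induction: delete such a vertex if $H$
is prime, and otherwise write $H$ as a substitution of two smaller induced
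subgraphs.) Here is the main theorem of~\cite{nss4}, with an explicit exponent added.

\begin{theorem}\label{thm:main}
If $H,J\in\K$, then $\{H,\overline J\}$ is viral. If $|H|,|J|\le h$, then
$(180h^2)^{|H|+|J|}$ is a viral exponent.
\end{theorem}

Here is the idea, in the simpler situation where $G$ has no copies of $H$ or
$\overline J$ at all. Let $\kappa(S)$ be the product of the clique and stability
numbers of $G[S]$, and let $y(S)$ be roughly the least $y$ for which $S$ is
$y$-restricted. For constants $C\gg D\gg1$, choose $S$ maximizing
\[
 \frac{|S|}{y(S)^D\,\kappa(S)^C}.
\]
Write $y=y(S)$, and suppose that $G[S]$, rather than its complement, is the sparse
one. The exponent $D$ ensures that no large subset of $S$ is $y^2$-restricted. By
induction, $S$ therefore contains many copies of $H$ minus its pendant edge. As
there are no copies of $H$, this yields sets $A,B\subseteq S$ with no edges between
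them, both of size at least $y^{O(D)}|S|$, where $B$ misses only $O(y)|S|$ vertices
of $S$. Then $\kappa(S)\ge\kappa(A)+\kappa(B)$. But the exponent $C$ ensures that
$\kappa(A)$ and $\kappa(B)$ are too large for this to hold.

\section{Counting copies}

All graphs in Sections 3--5 are ordered. Say that $G$ is
\emph{$(\F,\eps,r)$-bad} if $\ind_F(G)\le r^{|F|}$ for all $F\in\F$, and $G$ has no
$\eps$-restricted set of size at least $r$. This forces $r>0$, and it is preserved
by taking induced subgraphs and by increasing $r$. By definition, $d$ is a viral
exponent for $\F$ exactly when there are no $\eps\in(0,\frac12)$ and $G$ such that
$G$ is $(\F,\eps,\eps^d|G|)$-bad. In particular, a viral exponent remains one if we
increase it or enlarge $\F$. We use the definition in the following form.

\begin{lemma}\label{lem:many}
Let $d$ be a viral exponent for $\F\cup\{K\}$, and let $\eps\in(0,\frac12)$. If $G$
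is $(\F,\eps,r)$-bad and $r\le\eps^d|G|$, then $\ind_K(G)>r^{|K|}$.
\end{lemma}
\begin{proof}
Otherwise $G$ is $(\F\cup\{K\},\eps,\eps^d|G|)$-bad.
\end{proof}

\begin{lemma}\label{lem:two}
If some member of $\F$ has at most two vertices, then $2$ is a viral exponent
for $\F$.
\end{lemma}
\begin{proof}
Suppose that $G$ is $(\F,\eps,\eps^2n)$-bad, where $n=|G|>0$ and $\eps<\frac12$.
Since $n>\eps^2n$, no member of $\F$ has just one vertex. Taking complements if
necessary, we may assume that $G$ has at most $\eps^4n^2$ edges. Then at most
$4\eps^3n\le n/2$ vertices have degree more than $\eps n/2$. The others form an
$\eps$-restricted set of size at least $n/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $v\in V(K)$, let $k=|K|\ge2$ and $n=|G|\ge1$, and let $\mathcal C$ be a set of
at least $2\gamma n^k$ copies of $K$ in $G$, where $\gamma>0$. Then at least
$\gamma n^{k-1}$ copies of $K\setminus v$ each extend to at least $\gamma n$ members
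of $\mathcal C$.
\end{lemma}
\begin{proof}
The copies of $K\setminus v$ with fewer than $\gamma n$ extensions account for at
most $\gamma n^k$ members of $\mathcal C$. Each other copy accounts for at most $n$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $H$ be obtained by substituting $H_2$ for a vertex $v$ of $H_1$. If $d\ge1$ is a
viral exponent for both $\F\cup\{H_1\}$ and $\F\cup\{H_2\}$, then $(|H_1|+2)d$ is a
viral exponent for $\F\cup\{H\}$.
\end{lemma}
\begin{proof}
Let $k=|H_1|$, and suppose that $G$ is $(\F\cup\{H\},\eps,r)$-bad, where
$\eps\in(0,\frac12)$, $n=|G|$ and $r=\eps^{(k+2)d}n$. Put $\gamma=\eps^{(k+1)d}$, so
that $r=\eps^d\gamma n$. By Lemma~\ref{lem:many},
$\ind_{H_1}(G)>(\eps^dn)^k\ge2\gamma n^k$. By Lemma~\ref{lem:avg}, there are at least
$\gamma n^{k-1}\ge r^{k-1}$ copies $X$ of $H_1\setminus v$ for which at least
$\gamma n$ vertices can play the role of $v$. For each such $X$, these vertices
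contain more than $r^{|H_2|}$ copies of $H_2$, by Lemma~\ref{lem:many}, and each of
those extends $X$ to a copy of $H$. Hence $\ind_H(G)>r^{k-1+|H_2|}=r^{|H|}$, a
contradiction. This proves Lemma~\ref{lem:sub}.
\end{proof}

\section{Nearly stable sets}

Fix a graph $G$ and a real number $r>0$, and let $e(T)$ be the number of edges of
$G[T]$. For $S\subseteq V(G)$, define
\[
 \alpha(S):=\max_{T\subseteq S}\Bigl(|T|-\frac{e(T)}r\Bigr).
\]
(When $r=1$, this is a familiar formula for the stability number.) Define
$\omega(S)$ in the same way in $\overline G$, and let $\kappa(S):=\alpha(S)\omega(S)$.
All three functions are nonnegative, and nondecreasing under inclusion.

\begin{lemma}\label{lem:kappa}
Let $S\subseteq V(G)$ with $|S|\ge r$, and let $\eps\in(0,\frac12)$.
\begin{enumerate}
\item[(a)] $\alpha(S),\omega(S)\ge r/2$.
\item[(b)] If $G$ has no $\eps$-restricted set of size at least $r$, then
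$\alpha(S),\omega(S)\le r/\eps$.
\item[(c)] If $A,B\subseteq S$ are disjoint, $|A|\ge r$, and there are at most
$r^2/4$ edges between $A$ and $B$, then $\kappa(S)\ge\kappa(A)/2+\kappa(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (b) it is enough to consider $\alpha$. For (a), take $T\subseteq S$ of
size $\lceil r\rceil$. Then $e(T)\le|T|r/2$, and so $\alpha(S)\ge|T|/2$.

For (b), let $T$ attain the maximum in $\alpha(S)$. Then $G[T]$ has maximum degree
at most $r$, since deleting a vertex of larger degree would increase $|T|-e(T)/r$.
If $|T|\ge r/\eps$, then $T$ is an $\eps$-restricted set of size at least $r$. So
$\alpha(S)\le|T|<r/\eps$.

For (c), take the union of sets attaining $\alpha(A)$ and $\alpha(B)$. By (a),
\[
 \alpha(S)\ge\alpha(A)+\alpha(B)-r/4\ge\alpha(A)/2+\alpha(B).
\]
Now multiply by $\omega(S)$, which is at least $\omega(A)$ and at least $\omega(B)$.
This proves Lemma~\ref{lem:kappa}.
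\end{proof}

\section{Adding a leaf}

We can now carry out the inductive step.

\begin{theorem}\label{thm:leaf}
Let $H,\overline J\in\F$, where $3\le|H|,|J|\le h$. Let $v$ and $w$ be end vertices
of degree one in $H$ and $J$ respectively. If $d\ge2$ is a viral exponent for both
$\F\cup\{H\setminus v\}$ and $\F\cup\{\overline{J\setminus w}\}$, then $180h^2d$ is a
viral exponent for $\F$.
\end{theorem}
\begin{proof}
Let $H^-$ be obtained from $H$ by deleting the edge at $v$, and define $J^-$
similarly. Since $v$ is an end vertex, $H^-$ is obtained by substituting
$H\setminus v$ into a two-vertex graph. By Lemmas~\ref{lem:two} and~\ref{lem:sub},
$4d$ is a viral exponent for $\F\cup\{H^-\}$, and likewise for
$\F\cup\{\overline{J^-}\}$.

Let $D:=9d$ and $C:=4h^2D$, so that $5C=180h^2d$. Suppose that $G$ is
$(\F,\eps,r)$-bad, where $\eps\in(0,\frac12)$ and $r=\eps^{5C}|G|$, and define $\kappa$
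using this $r$. For $S\subseteq V(G)$ with $|S|\ge r$, let $\Delta(S)$ be the smaller
of the maximum degrees of $G[S]$ and $\overline G[S]$, and let
\[
 y(S):=\frac{\Delta(S)}{2|S|},\qquad
 \Phi(S):=\frac{|S|}{y(S)^D\,\kappa(S)^C}.
\]
No such set is $\eps$-restricted, so $\eps/2<y(S)<1/2$. Also
$r^2/4\le\kappa(S)\le r^2/\eps^2$, by Lemma~\ref{lem:kappa}.

Choose $S$ with $|S|\ge r$ and $\Phi(S)$ maximum, and write $s:=|S|$, $y:=y(S)$ and
$\gamma:=y^{hD}$. By the bounds just given, $y\ge\eps\, y(V(G))$ and
$\kappa(S)\ge\eps^4\kappa(V(G))$. Thus $\Phi(S)\ge\Phi(V(G))$ implies that
$s\ge\eps^{D+4C}|G|$. Since $y>\eps^2$ and $C\ge(2h+1)D+2$, it follows that
\begin{equation}\label{eq:big}
 \gamma s\ge\eps^{(2h+1)D+4C}|G|\ge4r.
\end{equation}
Moreover, for every $T\subseteq S$ with $|T|\ge r$, the inequality
$\Phi(T)\le\Phi(S)$ gives
\begin{equation}\label{eq:max}
 1\ge\left(\frac{\kappa(T)}{\kappa(S)}\right)^{C}
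 \ge\frac{|T|}{s}\left(\frac{y}{y(T)}\right)^{D}.
\end{equation}

Complementing $G$ and all members of $\F$ exchanges the roles of $H$ and $J$, and
does not change $\Phi$. So we may assume that $G[S]$ has maximum degree
$\Delta(S)=2ys$. Reversing all the orders if necessary, we may also assume that $v$
is the last vertex of $H$. Let $k:=|H|$, and let $L$ consist of the first $2ys$
vertices of $S$.

\begin{claim}\label{claim:copies}
There are at least $4\gamma s^k$ copies of $H^-$ in $G[L]$.
\end{claim}

Let $t:=y^{D-1}s$. Then $t\ge r$ by~\eqref{eq:big}, and $t\le(y^2)^{4d}|L|$ because
$D-1\ge8d+1$. If some $T\subseteq L$ with $|T|\ge t$ were $y^2$-restricted, then
$y(T)\le y^2$, and the right side of~\eqref{eq:max} would be at least $1/y>1$. So
$G[L]$ is $(\F,y^2,t)$-bad. By Lemma~\ref{lem:many},
\[
 \ind_{H^-}(G[L])>t^k\ge y^{(D-1)h}s^k=y^{-h}\gamma s^k\ge4\gamma s^k.
\]
This proves Claim~\ref{claim:copies}.

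\begin{claim}\label{claim:pair}
There are disjoint $A,B\subseteq S$, with at most $r^2/4$ edges between them, such
that $|A|,|B|\ge\gamma s$ and $|B|\ge(1-2hy)s$.
\end{claim}

Let $u$ be the neighbour of $v$ in $H$. Call a copy of $H\setminus v$ \emph{good} if
it extends to at least $2\gamma s$ copies of $H^-$ in $G[L]$. We apply
Lemma~\ref{lem:avg} twice in $G[S]$. First, by Claim~\ref{claim:copies}, there are at
least $2\gamma s^{k-1}$ good copies. Second, at least $\gamma s^{k-2}$ copies of
$H\setminus\{u,v\}$ each extend to at least $\gamma s$ good copies. Among these,
choose $X$ with the fewest extensions to copies of $H$ in $G$. By~\eqref{eq:big} and
since $k\ge3$, the number of such extensions is at most
\[
 \frac{\ind_H(G)}{\gamma s^{k-2}}\le\frac{r^k}{\gamma s^{k-2}}\le\frac{r^2}4.
\]
Let $A$ be the set of vertices that, in the role of $u$, extend $X$ to a good copy.
Identifying $X$ with its image, we have $A\cup X\subseteq L$ and $|A|\ge\gamma s$.
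Let $B$ be the set of vertices of $S$ that come after all of $A\cup X$ and have no
neighbour in $X$. Each edge between $A$ and $B$ extends $X$ to a different copy of
$H$, so there are at most $r^2/4$ such edges.

We bound $|B|$ in two ways. The last vertex of $A$ forms a good copy with $X$, and
every vertex extending that copy to $H^-$ in $G[L]$ lies in $B$. Hence
$|B|\ge2\gamma s$. Also, $B$ contains every vertex of $S\setminus L$ with no neighbour
in $X$, and so $|B|\ge s-2ys-(k-2)\cdot2ys\ge(1-2hy)s$. This proves
Claim~\ref{claim:pair}.

\medskip
Let $a:=\kappa(A)/\kappa(S)$ and $b:=\kappa(B)/\kappa(S)$. Since $|A|,|B|\ge r$
by~\eqref{eq:big}, Lemma~\ref{lem:kappa}(c) gives
\[
 a/2+b\le1,
\]
and we may apply~\eqref{eq:max} to $A$ and to $B$. As $y(A),y(B)\le1$, we obtain
$a^C,b^C\ge\gamma y^D=y^{(h+1)D}$. Since $h\ge3$, we have $(h+1)D\le C/(3h)$, and
therefore
\[
 a,b\ge\theta:=y^{1/(3h)}.
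\]
Furthermore, $\Delta(B)\le\Delta(S)$, so $y/y(B)\ge|B|/s$. Now~\eqref{eq:max} gives
$b^C\ge(|B|/s)^{D+1}\ge(|B|/s)^C$, and therefore
\[
 b\ge1-2hy.
\]
These three displays imply that $\theta\le2/3$ and that
$\theta/2\le2hy=2h\theta^{3h}$. Consequently
\[
 1\le4h\,\theta^{3h-1}\le6h\,(8/27)^h<6h/3^h<1,
\]
a contradiction. This proves Theorem~\ref{thm:leaf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $h$ and use induction on $|H|+|J|$. By Lemma~\ref{lem:two}, we may assume that
$|H|,|J|\ge3$. Let $d:=(180h^2)^{|H|+|J|-1}$. If $H$ or $J$ is obtained by
substitution from two smaller members of $\K$, the result follows from
Lemma~\ref{lem:sub} and the inductive hypothesis, since $h+2\le180h^2$ and
substitution commutes with taking complements. This covers the addition of an
isolated end vertex, which is a substitution into a two-vertex graph. So we may
assume that $H$ and $J$ have end vertices $v$ and $w$ of degree one with
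$H\setminus v,\,J\setminus w\in\K$. By induction, $d$ is a viral exponent for
$\{H\setminus v,\overline J\}$ and for $\{H,\overline{J\setminus w}\}$. Now apply
Theorem~\ref{thm:leaf} with $\F=\{H,\overline J\}$. This proves
Theorem~\ref{thm:main}.
\end{proof}

\section{Consequences}

It remains to deduce the statements of Section~1. These deductions are routine, and
follow~\cite{nss4}.

\begin{lemma}\label{lem:eh}
Let $d$ be a viral exponent for a set $\F$ of graphs or ordered graphs. If $G$ is
$F$-free for all $F\in\F$, then $G$ has a clique or stable set of size at least
$|G|^{1/(2d+2)}$.
\end{lemma}
\begin{proof}
Let $x:=|G|^{1/(2d+2)}$. We may assume that $x>2$, since any two vertices form a
clique or a stable set. With $\eps:=x^{-2}$, there is an $\eps$-restricted set $S$
with $|S|\ge\eps^d|G|=1/\eps$. Choosing vertices greedily, we find a clique or stable
set of size at least $|S|/(\eps|S|+1)\ge x^2/2\ge x$.
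\end{proof}

With Theorem~\ref{thm:main}, this gives the Erd\H os--Hajnal property for the ordered
pairs $\{H,\overline J\}$ with $H,J\in\K$, with exponent $h^{-O(h)}$. The same exponent
is obtained in the proofs below.

\begin{proof}[Proof of Theorems~\ref{thm:single} and~\ref{thm:pair}]
Every nonnull buildable graph $H$ has an ordering in $\K$, by induction on $|H|$.
This is clear if $|H|\le2$. If $H$ is not prime, order the two smaller graphs from
which it is obtained, and substitute. Otherwise $H$ has a vertex $v$ of degree one;
order $H\setminus v$ and put $v$ last.

Now order $H$ and $J$ in this way, and order the host graph $G$ arbitrarily. Every
ordered copy is also an unordered copy, so the exponent of Theorem~\ref{thm:main} is
a viral exponent for the unordered pair $\{H,\overline J\}$. With Lemma~\ref{lem:eh},
this proves Theorem~\ref{thm:pair}. Theorem~\ref{thm:single} is the case
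$J=\overline H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
Given an ordering of a tournament, its \emph{backedge graph} is the ordered graph
whose edges are the pairs directed from the later vertex to the earlier one. This
ordered graph determines the tournament. Order $Q$ as it is built: put a new vertex
first if its in-degree is at most one and last otherwise, and substitute
tournaments as intervals. The resulting backedge graph $H$ lies in $\K$. So does the
ordered graph $J$ obtained by reversing the order of $H$, and $\overline J$ is the
backedge graph of $Q$ in the reversed order.

If $T$ does not contain $Q$, then any backedge graph of $T$ is $H$-free and
$\overline J$-free. Its cliques and stable sets are transitive in $T$, so
Theorem~\ref{thm:main} and Lemma~\ref{lem:eh} complete the proof.
\end{proof}

\end{document}
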